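\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fR}{\mathfrak R}
\newcommand{\hh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\med}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
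\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}

\title[The homotopy types of lattice cohomology]{The homotopy types of lattice cohomology and their realization by curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a splitting theorem for the lattice cohomology of any weight function which satisfies the matroid inequality. It applies to the analytic theories in all dimensions and to the topological theory of surface singularities. The spaces $S_n$ split into suspensions, one for each leg of the graded root, and $U^k$ annihilates the cohomology attached to a leg of length $k$.

In particular, all cup products of classes of positive degree vanish, and the graded roots of a negative definite plumbed rational homology sphere determine the $U$-torsion order of its Heegaard Floer homology.

Conversely, every finite disjoint union of suspensions of finite complexes is, up to homotopy, a space $S_n$ of a reduced curve singularity. We also answer the realization question of \'Agoston and N\'emethi, up to a shift of the grading, for graded roots and for each module $\HH^q$ with $q\neq 2$.
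\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The purpose of this note is to find out which spaces and which modules occur in lattice cohomology. A weight function $w$ on $\Z^r$ defines a tower of cubical complexes $\cdots\subset S_n\subset S_{n+1}\subset\cdots$, where $S_n$ consists of the unit cubes on whose vertices $w\leq n$. The \emph{lattice cohomology} is $\HH^*=\bigoplus_nH^*(S_n,\Z)$, with $U$ acting by restriction. The \emph{graded root} $\fR$ records the connected components of the spaces $S_n$.

N\'emethi introduced the theory for links of normal surface singularities \cite{N}, and Zemke identified that version with Heegaard Floer homology \cite{Z}. \'Agoston and N\'emethi constructed analytic versions for surfaces \cite{AN1}, in higher dimensions \cite{AN2} and for reduced curves \cite{AN}. These were unified in \cite{NS}.

In \cite[\S4.6]{AN} the following question is singled out as crucial for the classification of curve singularities: which graded roots, and which graded $\Z[U]$-modules, come from curves? Kubasch, N\'emethi and Schefler \cite{KNS} proved that for curves $S_n$ is contractible when $n>0$, and that $\HH^0$ detects the Gorenstein property. For plane branches $\HH^0$ determines the embedded topological type \cite{KS}. Much less is known about $\HH^{\geq1}$, and about the homotopy types of the spaces $S_n$, in any version of the theory.

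\subsection{}
Our first result holds in all these theories, because it uses only the \emph{matroid inequality}
\begin{equation}\label{eq:sub}
w(x\wedge y)+w(x\vee y)\leq w(x)+w(y).
\end{equation}
Here $\wedge$ and $\vee$ are the coordinatewise minimum and maximum. Write $\HH^0_{red}=\bigoplus_i\cT_{2m_i}(k_i)$. The summands correspond to the \emph{legs} of the graded root, and the $k_i$ are their lengths (see \ref{ss:towers}).

\begin{thmA}
Let $w$ be an integer weight function on a finite rectangle which satisfies \eqref{eq:sub}.
\begin{enumerate}
\item Every component of every $S_n$ is homotopy equivalent to the suspension of a finite complex. More generally, every nested sequence of such components is equivalent to the suspension of a sequence of finite complexes.
\item There is a decomposition of bigraded $\Z[U]$-modules $\HH^*_{red}=\bigoplus_iM_i$, indexed by the legs, such that $M_i^0=\cT_{2m_i}(k_i)$, the part $M_i^{\geq1}$ lies in degrees $\geq2(m_i+k_i)$, and $U^{k_i}M_i=0$.
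\item If every leg has length at most $k$, then every inclusion $S_n\hookrightarrow S_{n+k}$ is null-homotopic.
\end{enumerate}
\end{thmA}

Thus the fundamental groups of the spaces $S_n$ are free, and their cup products in positive degrees vanish. Moreover, the graded root controls the $U$-action in all cohomological degrees. For the consequence in Heegaard Floer theory see Corollary \ref{cor:HF}. A precedent for the case $k=0$ of (c) is N\'emethi's characterization of rational graphs: if $\HH^0_{red}$ vanishes for the canonical spin$^c$-structure, then so does $\HH^*_{red}$ \cite{N}.

\subsection{}
The second result shows that Theorem A(a) is sharp already for curves. For a graded root $\fR$ and $k\gg0$, let $\fR^{(k)}$ be obtained by lowering all degrees by $k$ and attaching a new leaf of degree $0$ to the vertex of degree $1$. The root of every singular curve has such a leaf, given by the origin of the lattice \cite[\S4.6]{AN}. We call a $2\Z$-graded $\Z[U]$-module \emph{finite} if it is finitely generated over $\Z$.

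\begin{thmB}\leavevmode
\begin{enumerate}
\item A finite complex is homotopy equivalent to a space $S_n$ of a reduced curve singularity if and only if each of its components is homotopy equivalent to the suspension of a finite complex. Moreover, for nonempty finite simplicial complexes $Y_0\subset\cdots\subset Y_s$, the sequence $\Sigma Y_0\subset\cdots\subset\Sigma Y_s$ is equivalent to $S_{n_0}\subset\cdots\subset S_{n_s}$ for some curve and some levels $n_j$.
\item For every graded root $\fR$ and all $k\gg0$, the root $\fR^{(k)}$ belongs to a monomial curve.
\item Fix $q\geq3$ and a finite module $M$. For all $k\gg0$ there is a curve with $\HH^q(C,o)\cong M[-2k]$ and $\HH^{>q}(C,o)=0$. For $q=1$ the same holds if and only if $M$ is a direct sum of modules $\cT_{2m}(l)$. For $q=2$ it holds for all such sums, and it can hold only if $M$ is free over $\Z$.
\end{enumerate}
\end{thmB}

Part (a) classifies the homotopy types completely. Parts (b) and (c) answer the question of \cite{AN} one degree at a time, up to a shift; by \cite{KNS}, some shift is unavoidable. We do not determine the smallest shift, or the exact class of modules $\HH^2$. Nor do we determine which collections $(\HH^q)_q$ occur together; Theorem A(b) shows that the different degrees are not independent.

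\subsection{}
The closest earlier result on homotopy types comes from combinatorics: independence complexes of bipartite graphs are, up to homotopy, exactly the suspensions (Nagel and Reiner \cite{NR}, Jonsson, Barmak \cite{B}). One direction of this is a special case of Theorem A, see Example \ref{ex:bip}. Our proof uses the removal of beat points of a poset \cite{St} and the elder rule of persistent homology. The curves of Theorem B(a),(c) are built from a weighted form of the theorem of Sims and of Bonin and de Mier \cite{BdM}, that every finite lattice is the lattice of cyclic flats of a matroid.

\section{Preliminaries. Weights satisfying the matroid inequality}

\subsection{Towers, roots and legs}\label{ss:towers}
Let $R\subset\R^r$ be a finite rectangle with integral corners, and set $P=R\cap\Z^r$. For $a\leq b$ in $P$ we write $R(a,b)$ for the rectangle with these corners and $[a,b]$ for its set of lattice points. A \emph{path} is a finite sequence in $P$ whose consecutive terms are equal or differ by a basis vector $\pm E_i$. The meet or join of a path with a fixed point is again a path. Given $w\colon P\to\R$, we let $S_t$ be the union of the cubes of $R$ on whose vertices $w\leq t$.

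A \emph{tower} is an increasing family of finite complexes. Two towers are \emph{equivalent} if they are connected by a zigzag of maps of towers which are homotopy equivalences at each level. Suspensions are unreduced, with $\Sigma\emptyset=S^0$, and we set $\widetilde H^*(\emptyset)=0$. For integer weights, $\HH^q_{red}=\bigoplus_n\widetilde H^q(S_n,\Z)$, where the $n$-th summand has degree $2n$.

The module $\cT_{2m}(k)$ consists of one copy of $\Z$ in each of the degrees $2m,2m+2,\dots,2(m+k-1)$, and $U$ maps each copy isomorphically onto the preceding one. The shift $M[-2k]$ lowers degrees by $2k$.

Cut out of a graded root an infinite ray which starts at a lowest vertex. From each remaining finite tree cut out a monotone path joining a lowest vertex with the top vertex, and continue in this way. The finite paths obtained are the \emph{legs}. A leg with $k$ vertices and lowest degree $m$ has \emph{length} $k$, and contributes the summand $\cT_{2m}(k)$ to $\HH^0_{red}$. The pairs $(m,k)$ are determined by the module $\HH^0_{red}$.

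\subsection{Examples}

\begin{ex}\label{ex:curves}
Let $(C,o)$ be a reduced curve germ with local algebra $\cO\subset\overline{\cO}=\bigoplus_{i=1}^r\C\{t_i\}$. Let $\hh(\ell)$ be the codimension in $\cO$ of the ideal of functions with order at least $\ell_i$ on the $i$-th branch for every $i$. The weight function is $w(\ell)=2\hh(\ell)-|\ell|$, where $\ell\geq0$ and $|\ell|=\sum_i\ell_i$. It satisfies \eqref{eq:sub}, and its tower is equivalent to the tower in $R(0,c)$ whenever $c$ is at least the conductor \cite[\S4.2]{AN}.

The analytic weight functions in dimension $\geq2$ also satisfy \eqref{eq:sub} and reduce to finite rectangles \cite[\S4.2]{AN2}.
\end{ex}

\begin{ex}\label{ex:top}
For a negative definite plumbing tree of spheres and a characteristic element $K$, the weight function on $\Z^r$ is $w(\ell)=-(K(\ell)+(\ell,\ell))/2$. It satisfies \eqref{eq:sub} because $(E_i,E_j)\geq0$ for $i\neq j$. The spaces $S_n$ are finite, and they are contractible for $n\geq n_1$, say \cite{N}.

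Here too one may work in a finite rectangle. Take $R(a_0,b_0)\supset S_{n_1}$. Let $a$ minimize $w$ on $\{y\leq a_0\}$ and let $b$ minimize $w$ on $\{y\geq b_0\}$. By \eqref{eq:sub}, the maps $y\mapsto y\vee a$ and $y\mapsto y\wedge b$ do not increase $w$. So $S_n\cap R(a,b)$ is a retract of $S_n$. The two spaces are equal for $n\leq n_1$, and both are contractible for $n\geq n_1$.
\end{ex}

\begin{ex}\label{ex:bip}
Consider a bipartite graph with parts $A$ and $B$. For $I\subset A\cup B$ and $\lambda\gg0$ put
\[
w(I)=-|I\cap A|-|B\setminus I|+\lambda\cdot\#\{\text{edges between $I\cap A$ and $B\setminus I$}\}.
\]
This function on the unit cube satisfies \eqref{eq:sub}. For $k\geq1$, the space $S_{-k}$ is the cubical complex of independent sets with at least $k$ elements. For $k=1$ it is homotopy equivalent to the independence complex.
\end{ex}

\section{The splitting theorem. Statement and consequences}

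\subsection{The statement}

\begin{thm}\label{th:split}
Let $w\colon P\to\Z$ satisfy \eqref{eq:sub}. To every $x\in P$, except one point of minimal weight, one can assign a point $z(x)$ with $w(z(x))\leq w(x)$, an integer $k(x)\geq0$ and a tower $\{Y^x_n\}_n$ with the following properties.
\begin{enumerate}
\item The edges $\{x,z(x)\}$ form a tree with vertex set $P$. Moreover, $Y^x_n\neq\emptyset$ if and only if $n\geq w(x)+k(x)$.
\item Let $T_n$ be obtained from the finite set $\{v\in P: w(v)\leq n\}$ by attaching, for each $x$ with $Y^x_n\neq\emptyset$, the suspension $\Sigma Y^x_n$ with its poles at $x$ and $z(x)$. Then $\{S_n\}_n$ is equivalent to $\{T_n\}_n$.
\item Set $M_x=\bigoplus_{n\geq w(x)}\widetilde H^*(\Sigma Y^x_n,\Z)$. Then $\HH^*_{red}\cong\bigoplus_xM_x$ and $U^{k(x)}M_x=0$.
\item If $k\geq k(x)$ for all $x$, then $S_n\hookrightarrow S_{n+k}$ is null-homotopic.
\end{enumerate}
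\end{thm}

The proof is given in section \ref{s:proof}.

\subsection{Consequences}

\begin{proof}[Proof of Theorem A]
Choose a base point in the first nonempty term of each tower $Y^x$. In a component of $T_n$, the meridians through these base points form a tree. Collapsing this tree gives the reduced suspension of $\bigvee_xY^x_n$, where $x$ runs over the edges of the component. This is compatible with the inclusions, which proves (a).

By Theorem \ref{th:split}(a), $M_x^0=\cT_{2w(x)}(k(x))$ and $M_x^{\geq1}$ lies in degrees $\geq2(w(x)+k(x))$. If $k(x)=0$, then $M_x=0$ by Theorem \ref{th:split}(c). Hence the pairs $(w(x),k(x))$ with $k(x)>0$ are those of the legs, and (b) and (c) follow.
\end{proof}

\begin{cor}\label{cor:low}
The components of $S_n$ have free fundamental groups, and all cup products of classes of positive degree vanish. The module $\HH^1$ is a direct sum of modules $\cT_{2m}(l)$, and $\HH^2$ is free over $\Z$.
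\end{cor}

\begin{proof}
The first statements hold for any suspension. Next, $M_x^1=\bigoplus_n\widetilde H^0(Y^x_n,\Z)$ is the reduced module of the graded root of the tower $Y^x$. Finally, $M^2_x=\bigoplus_nH^1(Y^x_n,\Z)$ has no $\Z$-torsion.
\end{proof}

\begin{cor}\label{cor:HF}
Let $\mathcal M$ be the boundary of a negative definite plumbing tree of spheres. The least $k$ with $U^k\cdot HF_{red}(\mathcal M;\mathbb F_2)=0$ is the maximal length of a leg in the graded roots of $\mathcal M$, taken over all spin$^c$-structures.
\end{cor}

\begin{proof}
By \cite[Theorem 1.1]{Z}, after completion in $U$, the module $HF^-(\mathcal M;\mathbb F_2)$ is isomorphic to the sum over the spin$^c$-structures of the lattice homologies $\bigoplus_nH_*(S_n,\mathbb F_2)$. Its torsion submodule $HF_{red}$ corresponds to reduced homology. If $k$ is the maximal length of a leg, then $U^k$ annihilates this by Example \ref{ex:top} and Theorem A(c). No smaller power annihilates $\widetilde H_0$.
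\end{proof}

\subsection{The plan of the proof}
We eliminate the lattice points one at a time, in increasing order of the barrier which separates them from a point of lower weight. Each step merges two clusters $X$ and $Z$ of lattice points. The part of $S_n$ spanned by $X\cup Z$ is a double mapping cylinder over the parts spanned by $X$ and by $Z$. It splits off a suspension if both attaching maps are null-homotopic.

The null-homotopies come from a single contraction of $R$, whose $i$-th step raises weights by at most the $i$-th barrier. A simplex joining $X$ to $Z$ still crosses a barrier at least this high. We show that this leaves enough room for contracting its two end faces without exceeding its weight.

\section{The splitting theorem. The proof}\label{s:proof}

Choose a linear function $\varepsilon$, with $|\varepsilon|<1/10$ on $P$, such that $w+\varepsilon$ is injective on $P$. This function still satisfies \eqref{eq:sub}. Until the last paragraph of this section we write $w$ for $w+\varepsilon$ and use real levels $t$. Every statement has a dual version, obtained by reversing the order of $P$.

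\subsection{Barriers}
An \emph{exit} from $x$ is a path from $x$ to a point of smaller weight. Its \emph{height} is the maximum of $w-w(x)$ along it. Let $\beta(x)\in[0,\infty]$ be the least height of an exit. Define $\beta^-(x)$ and $\beta^+(x)$ in the same way, using only exits contained in $\{y\leq x\}$, respectively in $\{y\geq x\}$.

\begin{lem}\label{lem:oneside}
$\beta(x)=\min\{\beta^-(x),\beta^+(x)\}$.
\end{lem}

\begin{proof}
Let $(\pi_j)$ be an exit. By \eqref{eq:sub}, at its endpoint one of $\pi_j\wedge x$, $\pi_j\vee x$ has weight less than $w(x)$. Let $s$ be the first index where this happens, say for the meet. For $j<s$ we have
$w(\pi_j\wedge x)\leq w(\pi_j)+w(x)-w(\pi_j\vee x)\leq w(\pi_j)$.
So $(\pi_j\wedge x)_{j\leq s}$ is an exit of no greater height.
\end{proof}

\begin{lem}\label{lem:descent}
Assume that $\beta^-(x)\leq\beta<\infty$. Then there are a point $z<x$ and a path $\gamma\subset[z,x]$ from $x$ to $z$ such that
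\begin{enumerate}[label=\textup{(D\arabic*)}]
\item $w(y\wedge c)\leq w(y)+\beta$ for all $y\leq x$ and $c\in\gamma$;
\item $w(y\wedge z)\leq w(y)$ for all $y\leq x$; in particular, $z$ minimizes $w$ on $[z,x]$;
\item if $y\leq x$ and $\beta^-(y)>\beta$, then $y\leq z$;
\item $\beta^-(z)>\beta$ and $\beta^+(z)\geq\beta^+(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Call $z\leq x$ \emph{accessible} if it satisfies (D2) and is the end of a path $\gamma\subset\{y\leq x\}$ from $x$ which satisfies (D1). The point $x$ is accessible. Let $z$ be the accessible point of least weight.

If $y\leq x$ and $\beta^-(y)>\beta$, then by (D1) no initial part of the path $y\wedge\gamma$ is an exit from $y$. Hence
\begin{equation}\label{eq:stable}
w(y\wedge c)\geq w(y)\quad\text{for all }c\in\gamma.
\end{equation}
For $c=z$, (D2) and the injectivity of $w$ give $y\wedge z=y$. This is (D3).

Suppose that $z$ has an exit $(\pi_j)\subset\{y\leq z\}$ of height $\leq\beta$. Let $s$ be the first index such that $[\pi_s,z]$ contains a point of weight less than $w(z)$, and let $z'$ minimize $w$ on $[\pi_s,z]$. For $y\leq z$ and $j<s$ we have $y\vee\pi_j\in[\pi_j,z]$ and $y\vee z'\in[\pi_s,z]$. So \eqref{eq:sub} gives
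\begin{equation}\label{eq:two}
w(y\wedge\pi_j)\leq w(y)+\beta,\qquad w(y\wedge z')\leq w(y).
\end{equation}
By the choice of $s$, $\pi_s=\pi_{s-1}-E_i$ for some $i$, and $\pi_s\leq\pi_{s-1}\wedge z'\leq\pi_{s-1}$. Thus $\gamma$ can be continued by the path
\[
z=\pi_0,\ \dots,\ \pi_{s-1},\ \pi_{s-1}\wedge z',\ \dots,\ \pi_0\wedge z'=z'.
\]
Applying first (D2) and then \eqref{eq:two}, we see that $z'$ is accessible along the extended path. This contradicts the choice of $z$. Hence $\beta^-(z)>\beta$, and in particular $z\neq x$.

Next we replace $\gamma$ by $\gamma\vee z\subset[z,x]$. For $c\in\gamma$, \eqref{eq:stable} with $y=z$ and \eqref{eq:sub} give $w(c\vee z)\leq w(c)$. For $y\leq x$, (D1) applied to $y\vee c\vee z$ gives $w(c)\leq w(y\vee c\vee z)+\beta$. Therefore
\[
w(y\wedge(c\vee z))\leq w(y)+w(c\vee z)-w(y\vee c\vee z)\leq w(y)+\beta,
\]
so (D1) is preserved.

Finally, let $(\pi_j)\subset\{y\geq z\}$ be an exit from $z$. Since $\pi_j\wedge x\in[z,x]$, we get
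$w(\pi_j\vee x)-w(x)\leq w(\pi_j)-w(\pi_j\wedge x)\leq w(\pi_j)-w(z)$.
So $(\pi_j\vee x)$ is an exit from $x$ of no greater height, and $\beta^+(x)\leq\beta^+(z)$.
\end{proof}

\subsection{The order of elimination}\label{ss:order}
Only the global minimum has $\beta(x)=\infty$. Call any other point \emph{descending} if $\beta(x)=\beta^-(x)$, and \emph{ascending} otherwise. By Lemma \ref{lem:oneside}, an ascending point has $\beta(x)=\beta^+(x)<\beta^-(x)$.

List $P$ as $x_0,\dots,x_N$ so that the numbers $\beta_i=\beta(x_i)$ are nondecreasing. Among points with the same $\beta$, list first the descending ones, in an order extending $\leq$, and then the ascending ones, in an order extending $\geq$. Put $P_i=\{x_i,\dots,x_N\}$.

Let $x=x_i$ be descending, and apply Lemma \ref{lem:descent} with $\beta=\beta_i$ to obtain $z=z(x)$ and $\gamma$. By (D4), $\beta^-(z)>\beta_i$ and $\beta^+(z)\geq\beta_i$, so $z\in P_{i+1}$. Every $y\in P_{i+1}$ with $y<x$ has $\beta^-(y)>\beta_i$, by the choice of the order. So (D3) gives
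\begin{equation}\label{eq:beat}
y\in P_i,\ y<x\quad\Longrightarrow\quad y\leq z.
\end{equation}
For ascending $x$ we use the dual lemma. Then $\beta^+(z)>\beta_i$ and $\beta^-(z)\geq\beta^-(x)>\beta_i$, so again $z\in P_{i+1}$. Every $y\in P_{i+1}$ with $y>x$ has $\beta^+(y)>\beta_i$, so the dual of \eqref{eq:beat} holds.

In both cases the retraction $P_i\to P_{i+1}$ which sends $x$ to $z$ preserves the order. By composition we obtain order preserving retractions $\rho_i\colon P\to P_i$, with $\rho_j\rho_i=\rho_j$ for $i\leq j$ and $w\circ\rho_i\leq w$. The edges $\{x,z(x)\}$ form a tree.

\subsection{The carriers}
For $y\leq y'$ put $\med{y,p,y'}=y\vee(p\wedge y')=(y\vee p)\wedge y'$. Let $\mu(a,b)$ be the minimum of $w$ on $[a,b]$.

\begin{defn}
For $a\leq b$ and $\kappa\in\R$, let $G(a,b;\kappa)$ be the union of those cubes of $R(a,b)$ all of whose vertices $p$ satisfy
\[
w(\med{y,p,y'})\leq w(y)+w(y')-\kappa\qquad\text{for all }y\leq y'\text{ in }[a,b].
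\]
\end{defn}

This complex grows when $\kappa$ decreases.

\begin{lem}\label{lem:G}\leavevmode
\begin{enumerate}
\item $G(a,b;\kappa)\subset S_t$ for $t=w(a)+w(b)-\kappa$.
\item If $a'\leq a\leq b\leq b'$, then $G(a,b;\kappa)$ is contained both in $G(a',b;\kappa-w(a)+\mu(a',a))$ and in $G(a,b';\kappa-w(b)+\mu(b,b'))$.
\item Let $x,z,\gamma,\beta$ be as in Lemma \ref{lem:descent}, let $|\gamma|$ be the union of the edges of $\gamma$, and let $a\leq z$. Then
\[
G(a,x;\kappa)\wedge|\gamma|\subset G(a,x;\kappa-\beta),\qquad G(a,x;\kappa)\wedge z\subset G(a,z;\kappa).
\]
\item If $a<b$ lie in the same component of $G(a,b;\kappa)$, then $\kappa\leq\mu(a,b)-\min\{\beta(a),\beta(b)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $y=a$ and $y'=b$.

(b) By duality it suffices to prove the first inclusion. Let $p$ be a vertex of $G(a,b;\kappa)$, let $y\leq y'$ lie in $[a',b]$, and put $m=\med{y,p,y'}$. Then $m\vee a=\med{y\vee a,p,y'\vee a}$. The meet and the join of $m\vee a$ and $y'$ are $m$ and $y'\vee a$. Hence
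\begin{align*}
w(m)&\leq w(m\vee a)+w(y')-w(y'\vee a)\leq w(y\vee a)+w(y')-\kappa\\
&\leq w(y)+w(y')-\kappa+w(a)-w(y\wedge a),
\end{align*}
and $y\wedge a\in[a',a]$.

(c) The pointwise meet of two cubes is a cube whose vertices are meets of vertices. So it suffices to consider a vertex $p$ of $G(a,x;\kappa)$ and a point $c\in\gamma$. Let $y\leq y'$ lie in $[a,x]$, and put $m=\med{y,p\wedge c,y'}$. Then $m\wedge c=\med{y\wedge c,p,y'\wedge c}$. The meet and the join of $y$ and $m\wedge c$ are $y\wedge c$ and $m$. Using (D1) in the last step, we get
\[
w(m)\leq w(y)+w(m\wedge c)-w(y\wedge c)\leq w(y)+w(y'\wedge c)-\kappa\leq w(y)+w(y')-\kappa+\beta .
\]
The second inclusion holds because $\med{y,p\wedge z,y'}=\med{y,p,y'}$ for $y'\leq z$.

(d) Let $\pi$ be a path from $a$ to $b$ in $G(a,b;\kappa)$, and let $y$ minimize $w$ on $[a,b]$. If $y\neq a$, then $\med{a,\pi,y}$ is an exit from $a$ of height $\leq w(y)-\kappa$. If $y=a$, then the reverse of $\pi$ is an exit from $b$ of height $\leq w(y)-\kappa$.
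\end{proof}

We triangulate $R$ in the standard way: the simplices are the chains of $P$ contained in a unit cube. Denote by $\sigma^-$ and $\sigma^+$ the smallest and the largest vertex of $\sigma$, and by $W(\sigma)$ the maximum of $w$ on $[\sigma^-,\sigma^+]$. Then $S_t$ is the union of the simplices with $W(\sigma)\leq t$. Each vertex $v$ of $\sigma$ determines two faces $\sigma_{\leq v}$ and $\sigma_{\geq v}$. Put
\[
\kappa_0(\sigma)=w(\sigma^-)+w(\sigma^+)-W(\sigma).
\]

\begin{lem}\label{lem:start}
We have $\sigma\subset G(\sigma^-,\sigma^+;\kappa_0(\sigma))$ and $\kappa_0(\sigma)\leq\kappa_0(\sigma_{\leq v})+\kappa_0(\sigma_{\geq v})-w(v)$.
\end{lem}

\begin{proof}
Write $a=\sigma^-$ and $b=\sigma^+$. If $u\leq v\leq u'$ lie in the Boolean interval $[a,b]$, then $u+u'-v\in[u,u']$, and its meet and join with $v$ are $u$ and $u'$. So
\begin{equation}\label{eq:bool}
w(u)+w(u')\leq w(v)+w(u+u'-v).
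\end{equation}
Maximizing over $u$ and $u'$ gives $W(\sigma_{\leq v})+W(\sigma_{\geq v})\leq w(v)+W(\sigma)$, which is the second claim.

For the first, let $a\leq y\leq m\leq y'\leq b$, and put $m'=a+m-y$. Apply \eqref{eq:bool} to $a\leq y\leq m$ and to $m'\leq y'\leq b$, and add. This gives $w(a)+w(m)+w(b)\leq w(y)+w(y')+W(\sigma)$, as required.
\end{proof}

\subsection{The contraction}
For a simplex $\sigma$ write $a_i=\rho_i(\sigma^-)$ and $b_i=\rho_i(\sigma^+)$.

\begin{prop}\label{prop:contr}
There are continuous maps $g_i\colon R\to R$ $(0\leq i\leq N)$ with $g_0=\mathrm{id}$, homotopies $H_i$ from $g_i$ to $g_{i+1}$, and numbers $\kappa_i(\sigma)$ with the following properties, where $W_i(\sigma)=w(a_i)+w(b_i)-\kappa_i(\sigma)$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $g_i(\sigma)\subset G(a_i,b_i;\kappa_i(\sigma))$;
\item $\kappa_i(\sigma)\leq\kappa_i(\sigma_{\leq v})+\kappa_i(\sigma_{\geq v})-w(\rho_i(v))$ for every vertex $v$ of $\sigma$;
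\item $W_i(\sigma)\leq W(\sigma)$;
\item if $a_i\neq b_i$, then $\kappa_i(\sigma)\leq\mu(a_i,b_i)-\beta_i$;
\item $H_i(\sigma\times[0,1])\subset S_{W_i(\sigma)+\beta_i}\cap R(a_i\wedge a_{i+1},\,b_i\vee b_{i+1})$.
\end{enumerate}
\end{prop}

\begin{proof}
Property (1) forces $g_i(v)=\rho_i(v)$ for $v\in P$. So the connected set $g_i(\sigma)$ contains $a_i,b_i\in P_i$, and (4) follows from (1) by Lemma \ref{lem:G}(d). For $i=0$, properties (1)--(3) follow from Lemma \ref{lem:start}.

Assume (1)--(3) for some $i<N$. By duality we may suppose that $x=x_i$ is descending. Let $z$ and $\gamma$ be as in \ref{ss:order}, and put $d=w(x)-w(z)>0$. Define
\[
\kappa_{i+1}(\sigma)=\begin{cases}\kappa_i(\sigma)-d&\text{if }a_i=x,\\ \kappa_i(\sigma)&\text{otherwise.}\end{cases}
\]
The differences $\kappa(\sigma)-\kappa(\sigma_{\leq v})$ and $\kappa(\sigma_{\geq v})-w(\rho(v))$ do not change from $i$ to $i+1$, so (2) is preserved. Also $w(a_{i+1})-\kappa_{i+1}(\sigma)=w(a_i)-\kappa_i(\sigma)$ and $w(b_{i+1})\leq w(b_i)$, so (3) is preserved. Since $\mu(z,x)=w(z)$, Lemma \ref{lem:G}(b) gives
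\begin{equation}\label{eq:enlarge}
g_i(\sigma)\subset G(a_{i+1},b_i;\kappa_{i+1}(\sigma))\quad\text{for every }\sigma.
\end{equation}

Let $A$ be the subcomplex spanned by the vertices $v$ with $\rho_i(v)\leq x$. Parametrize $|\gamma|$ by $s\in[0,1]$, and set
\[
H_i(p,s)=g_i(p)\wedge\gamma(s)\qquad(p\in A).
\]
Extend this to a homotopy of $g_i$ on $R$, by induction on the skeleta, using retractions of $\sigma\times[0,1]$ onto $\sigma\times\{0\}\cup\partial\sigma\times[0,1]$. Then
\[
H_i(\sigma\times[0,1])\subset g_i(\sigma)\cup H_i((\sigma\cap A)\times[0,1]).
\]
Put $g_{i+1}=H_i(\cdot,1)$. We check (1) for $i+1$ in three cases.

\emph{No vertex of $\sigma$ is sent to $x$ by $\rho_i$.} By \eqref{eq:beat} and (1), all points of $g_i(\sigma\cap A)$ are $\leq z$. As $\gamma\subset[z,x]$, the homotopy is constant on $\sigma\cap A$. So $H_i(\sigma\times[0,1])\subset g_i(\sigma)$, while $a_i$, $b_i$ and $\kappa_i(\sigma)$ do not change.

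\emph{We have $b_i=x$.} Then $\sigma\subset A$ and $a_{i+1}\leq z=b_{i+1}$. By \eqref{eq:enlarge} and Lemma \ref{lem:G}(c),
\begin{equation}\label{eq:track}
H_i(\sigma\times[0,1])\subset G(a_{i+1},x;\kappa_{i+1}(\sigma)-\beta_i),\qquad g_{i+1}(\sigma)\subset G(a_{i+1},z;\kappa_{i+1}(\sigma)).
\end{equation}

\emph{Some vertex is sent to $x$, and $b_i>x$.} Let $v$ be the last such vertex, so that $\tau=\sigma\cap A=\sigma_{\leq v}$. By \eqref{eq:track} for $\tau$ and by Lemma \ref{lem:G}(b),
\[
H_i(\tau\times[0,1])\subset G\bigl(a_{i+1},b_i;\ \kappa_{i+1}(\tau)-\beta_i-w(x)+\mu(x,b_i)\bigr).
\]
On the other hand, (2) and (4) give
\[
\kappa_{i+1}(\sigma)-\kappa_{i+1}(\tau)=\kappa_i(\sigma)-\kappa_i(\tau)\leq\kappa_i(\sigma_{\geq v})-w(x)\leq\mu(x,b_i)-\beta_i-w(x).
\]
Together with \eqref{eq:enlarge}, this shows that $H_i(\sigma\times[0,1])\subset G(a_{i+1},b_i;\kappa_{i+1}(\sigma))$, and here $b_i=b_{i+1}$.

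In all three cases $H_i(\sigma\times[0,1])\subset G(a_{i+1},b_i;\kappa_{i+1}(\sigma)-\beta_i)$. Hence (5) follows from Lemma \ref{lem:G}(a).
\end{proof}

\subsection{The proof of Theorem \ref{th:split}}
For $F\subset P$ let $K(F)$ be the subcomplex of the triangulation spanned by $F$, filtered by $K_t(F)=K(F)\cap S_t$.

Let $F$ be a fibre of $\rho_j$ and let $\tau$ be a simplex of $K(F)$. For $i<j$, both corners of the rectangle in Proposition \ref{prop:contr}(5) lie in $F$. Since $\rho_j$ preserves the order, the whole rectangle lies in $K(F)$. Thus $H_0,\dots,H_{j-1}$ contract $K(F)$ inside itself to the point $\rho_j(F)$. By (3) and (5), for $j\geq1$,
\begin{equation}\label{eq:null}
K_t(F)\hookrightarrow K_{t+\beta_{j-1}}(F)\ \text{ is null-homotopic.}
\end{equation}

Fix $j<N$, and put $x=x_j$, $z=z(x)$, $X=\rho_j^{-1}(x)$ and $Z=\rho_j^{-1}(z)$. Then $X\cup Z$ is a fibre of $\rho_{j+1}$. Say $z<x$. Call a simplex $\sigma$ of $K(X\cup Z)$ \emph{mixed} if it has vertices in both sets. Such a simplex is the join of a face $\sigma_Z=\sigma_{\leq v}$ in $K(Z)$ and a face $\sigma_X=\sigma_{\geq v'}$ in $K(X)$. Let $Y^x_t$ be the union of the middle sections $\sigma_Z\times\sigma_X$ of the mixed simplices with $W(\sigma)\leq t$. Then $K_t(X\cup Z)$ is the double mapping cylinder of the projections
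\begin{equation}\label{eq:cyl}
K_t(Z)\longleftarrow Y^x_t\longrightarrow K_t(X).
\end{equation}

Let $\sigma$ be mixed and $i<j$. Then $\rho_i(v)\neq\rho_i(\sigma^+)$, so (2) and (4) give
\[
W_i(\sigma)-W_i(\sigma_Z)=w(b_i)-w(\rho_i(v))-\kappa_i(\sigma)+\kappa_i(\sigma_{\leq v})\geq w(b_i)-\kappa_i(\sigma_{\geq v})\geq\beta_i .
\]
By (5) and (3), $H_i(\sigma_Z\times[0,1])\subset S_{W(\sigma)}$. The same holds for $\sigma_X$, by the dual computation. Hence the two maps \eqref{eq:cyl} are homotopic to the constant maps $z$ and $x$ through homotopies which do not depend on $t$ and preserve the filtrations. This gives a filtered homotopy equivalence
\begin{equation}\label{eq:step}
K_t(X\cup Z)\ \simeq\ K_t(Z)\cup_z\Sigma Y^x_t\cup_xK_t(X)
\end{equation}
relative to $K_t(Z)\sqcup K_t(X)$, where nothing is attached if $Y^x_t=\emptyset$. Induction on $j$ proves part (b) of the theorem, with real levels.

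If $Y^x_t\neq\emptyset$, then $x$ is connected to $z$ in $S_t$, so $t\geq w(x)+\beta_j$. Conversely, let $t\geq w(x)+\beta_j$. Then $\gamma$ lies in $S_t$ by (D1), and $\gamma\subset[z,x]\subset X\cup Z$ by \eqref{eq:beat}. So one of its edges is mixed, and $Y^x_t\neq\emptyset$.

The points $x$ and $z$ minimize $w$ on $X$ and on $X\cup Z$ respectively. So, by \eqref{eq:step}, the restriction maps split the reduced cohomology of the tower $K(X\cup Z)$ into three summands: those of $K(Z)$, of $K(X)$, and of $\{\Sigma Y^x_t\}_{t\geq w(x)}$. By \eqref{eq:null}, restriction from level $t+\beta_j$ to level $t$ vanishes on each of them.

Finally we return to the original integer weights, and take $t=n+\frac12$. All filtrations above jump only within distance $1/10$ of the integers. The number $\beta_j$ is a difference of two values of $w+\varepsilon$, so it lies within $1/5$ of an integer $k(x)\geq0$. The statements just proved become (a), (b) and (c). Part (d) is \eqref{eq:null} for $F=P$ and $j=N$. \qed

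\section{Realization by curve singularities}

\subsection{The curve associated with a set of vectors}

\begin{defn}
A tower $\{Q_n\}_n$ is \emph{stably realizable} if for all $k\gg0$ there is a reduced curve singularity such that $\{S_n\}_{n<0}$ is equivalent to $\{Q_{n+k}\}_{n<0}$, the space $S_0$ has two components, both contractible, and $S_n$ is contractible for $n>0$.
\end{defn}

The last condition holds for every curve, by the Nonpositivity Theorem of \cite{KNS}.

Let $\xi_1,\dots,\xi_r$ be vectors in a complex vector space, and let $\rk(I)$ be the dimension of the span of $\{\xi_i\}_{i\in I}$. Let $\{Q_n\}_n$ be the tower of the weight function $I\mapsto2\rk(I)-|I|$ on the unit cube.

\begin{lem}\label{lem:matroid}
The tower $\{Q_n\}_n$ is stably realizable.
\end{lem}

\begin{proof}
Let $V\subset\C^r$ be the row space of the matrix with columns $\xi_i$. Put $t=(t_1,\dots,t_r)\in\overline{\cO}$ and
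\[
\cO=\C\cdot1+V\cdot t+t^2\,\overline{\cO}.
\]
This local subalgebra of finite codimension in $\overline{\cO}$ defines a reduced curve with $r$ branches. Its conductor is at most $2\cdot\one$, where $\one=(1,\dots,1)$. With $E_I=\sum_{i\in I}E_i$ we have $\hh(\one+E_I)=1+\rk(I)$, hence
\[
w(\one+E_I)=2-r+2\rk(I)-|I|.
\]
Since $w(E_i)=1$, the origin is an isolated point of $S_0$. If $\ell\neq0$ and $\ell_i=0$, then $\hh(\ell+E_i)=\hh(\ell)$, so $w(\ell+E_i)<w(\ell)$. Pushing one coordinate at a time, we see that for $n\leq0$ the space $(S_n\cap R(0,2\cdot\one))\setminus\{0\}$ deformation retracts onto $S_n\cap R(\one,2\cdot\one)=Q_{n+r-2}$.

Now add a vector which is independent of all the others. This raises $r$ by one. The function $2\rk(I)-|I|$ increases in the new direction, so the tower $\{Q_n\}_n$ is replaced by an equivalent one. Hence every sufficiently large shift $k=r-2$ occurs, and $Q_k$ is contractible for $k\gg0$.
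\end{proof}

\subsection{The tower associated with a finite lattice}
Let $\cL$ be a finite lattice in the sense of order theory, with extreme elements $\hat0\neq\hat1$. Choose positive integers $\alpha(y)$ for $y\in\cL$ and $\nu(y)$ for $y\neq\hat0$, and put
\[
A(u)=\sum_{y\not\geq u}\alpha(y),\qquad N(u)=\sum_{\hat0<y\leq u}\nu(y).
\]
Give a chain $u_0<\dots<u_p$ the weight $A(u_p)-N(u_0)$. Let $\cL_n$ be the simplicial complex of chains of weight at most $n$.

\begin{prop}\label{prop:lattice}
The tower $\{\cL_n\}_n$ is stably realizable.
\end{prop}

\begin{proof}
Let $B$ be a set with $\alpha(y)$ elements labelled $y$, for each $y$. Let $B_u\subset B$ consist of the elements with label $y\not\geq u$. Then $B_{u\vee v}=B_u\cup B_v$, and $B_u\subset B_v$ if and only if $u\leq v$. Consider the standard basis of $\C^B$, together with $\nu(y)$ generic vectors of $\C^{B_y}$, labelled $y$, for each $y\neq\hat0$.

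For a set $I$ of these vectors, let $\cl(I)$ consist of all those in the span of $I$. Let $\cyc(I)$ consist of those members of $I$ which lie in the span of the other members. The set $I$ is a \emph{flat} if $\cl(I)=I$, and it is \emph{cyclic} if $\cyc(I)=I$. If $I$ is a flat, then $\cyc(I)$ is a cyclic flat.

The set $F_u$ of all our vectors in $\C^{B_u}$ is a cyclic flat of rank $A(u)$ with $A(u)+N(u)$ elements. There are no other cyclic flats. Indeed, let $F$ be one, and let $u$ be the join of the labels of its generic vectors. A generic vector of $F$ with label $y$ lies in the span of the other vectors of $F$, so by genericity this span contains $\C^{B_y}$. Thus $F\supset F_u$. Any further member of $F$ would be a basis vector outside $B_u$, which is independent of the rest of $F$. So $F=F_u$.

The cubes of $Q_n$ are the intervals $[I,J]$ on which $2\rk-|\cdot|$ is at most $n$. The maximum of this function on $[I,J]$ is $\rk(J)-(|I|-\rk(I))$; it is attained by adding to $I$ a minimal set of vectors needed to span $J$. Apply to the poset of these cubes, in turn, the maps
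\[
[I,J]\mapsto[I,\cl J],\quad [I,J]\mapsto[\cl I,J],\quad [I,J]\mapsto[\cyc I,J],\quad [I,J]\mapsto[I,\cyc J],
\]
each on the image of the preceding one. Each map preserves inclusions, does not increase the weight, and is comparable with the identity. So it is a homotopy equivalence onto its image \cite[1.3]{Q}.

The final image is the poset of intervals $[u,v]$ of $\cL$ with $A(v)-N(u)\leq n$. Send each chain of $\cL_n$ to the interval between its ends. The chains contained in a given interval form a cone, so this map is a homotopy equivalence by the fibre lemma \cite[1.6]{Q}. All these maps are compatible with the inclusions, and Lemma \ref{lem:matroid} applies.
\end{proof}

For $u\neq\hat1$ let $D_u(t)$ be the order complex of $\{v>u:A(v)\leq t\}$.

\begin{lem}\label{lem:windows}
For given $\alpha$ one can choose $\nu$ so that the following holds. The intervals
\[
J_u=[A(u)-N(u),\,A(\hat1)-N(u)]\qquad(u\neq\hat1)
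\]
are disjoint. For $n\in J_u$ we have $\cL_n\simeq\Sigma D_u(n+N(u))$, compatibly with the inclusions. At the upper end of each $J_u$, and outside these intervals, $\cL_n$ is contractible or empty.
\end{lem}

\begin{proof}
Let the $\nu(y)$ be distinct powers of $2$, all larger than $A(\hat1)$. Then the numbers $N(u)$ differ from each other by more than $A(\hat1)$. A chain with smallest element $u$ has weight in $J_u$. So for $n\in J_u$, the complex $\cL_n$ is the union of two pieces. The first is the order complex of $\{v:N(v)>N(u)\}$, which is a cone with apex $\hat1$. The second is the cone with apex $u$ over $D_u(n+N(u))$. Collapse the first piece. At the other levels mentioned, $\cL_n$ is empty or a cone with apex $\hat1$.
\end{proof}

\subsection{Homotopy types}

\begin{proof}[Proof of Theorem B(a)]
The condition is necessary by Theorem A(a).

Let $Y_0\subset\dots\subset Y_s$ be given, and let $\cL$ be the poset of simplices of $Y_s$, with $\hat0$ and $\hat1$ adjoined. Fix an integer $\lambda>|\cL|$. Put $\alpha(\hat0)=\alpha(\hat1)=1$, and put $\alpha(\sigma)=\lambda^{s+1-j}$ if $\sigma$ first appears in $Y_j$. For $v\neq\hat0$ we have $\sum_{y\geq v}\alpha(y)\geq\lambda^{s+1-j}$ exactly when $v$ is a simplex of $Y_j$. So the barycentric subdivisions of the $Y_j$ occur among the complexes $D_{\hat0}(t)$. Lemma \ref{lem:windows} and Proposition \ref{prop:lattice} give the statement on sequences.

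It remains to realize a disjoint union of spaces $\cL^{(i)}_{n_i}$, $1\leq i\leq p$. Stack the lattices $\cL^{(1)}<\dots<\cL^{(p)}$ into a single lattice. On each block, $A$ and $N$ change only by constants. The numbers $\alpha(\hat1^{(i)})$ and $\nu(\hat0^{(i+1)})$ are still at our disposal. If we increase them by $c$ and $c'$, then the weights of the chains above the $i$-th block change by $c-c'$. The weights of the chains which pass from the first $i$ blocks to the later ones increase by $c$, and the remaining weights do not change.

We first use this to move all the levels $n_i$ to a common value $n$. We then take $c=c'$ so large that every chain meeting two blocks has weight greater than $n$. Now $\cL_n$ is the required disjoint union.
\end{proof}

\subsection{Graded roots}

\begin{proof}[Proof of Theorem B(b)]
Choose a vertex on the stem of $\fR$, above all branchings. Make a depth-first tour of the finite tree below it, and let $c_0,\dots,c_l$ be the degrees of the vertices visited. The maximal runs of indices with $c_i\leq n$ correspond to the vertices of degree $n$. So the weight function $i\mapsto c_i$ has graded root $\fR$.

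For $m\geq\max\{l,2\}$ the set
\[
\{0\}\cup\{m+i:0\leq i<l,\ c_{i+1}>c_i\}\cup\Z_{\geq m+l}
\]
is a numerical semigroup. The weight function of its monomial curve has $w(0)=0$, $w(\ell)=2-\ell$ for $1\leq\ell\leq m$, and $w(m+i)=2-m+c_i-c_0$ for $0\leq i\leq l$. After $m+l$ it increases. Its root is $\fR^{(k)}$ with $k=m-2+c_0$.
\end{proof}

\subsection{Modules}
Let $\emptyset\neq Z_0\subset\dots\subset Z_s=Z$ be finite simplicial complexes. After a barycentric subdivision we may assume that each $Z_j$ is a full subcomplex of $Z$. Let $\cL$ consist of $\hat0$, the simplices of $Z$, and a chain $v_0<\dots<v_s=\hat1$, where $\sigma<v_j$ if and only if $\sigma\in Z_j$. By fullness all meets exist, so $\cL$ is a lattice. Put $\alpha(\hat0)=\alpha(v_j)=1$, so that $A(v_j)=A(v_0)+j$.

\begin{lem}\label{lem:top}
Assume that $d\geq1$, $\dim Z\leq d$ and $H^d(Z,\Z)=0$. Then there is a stably realizable tower whose cohomology vanishes in degrees $>d+1$, and in degree $d+1$ is $\bigoplus_{j=0}^sH^d(Z,Z_j;\Z)$, up to a shift.
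\end{lem}

\begin{proof}
Put $\alpha(\sigma)=s+2$ for all simplices, so that $A(\sigma)<A(v_0)$. Choose $\nu$ as in Lemma \ref{lem:windows}. We have to compute the cohomology of the towers $D_u$ in degrees $\geq d$.

For $u=v_j$ the complex $D_u(t)$ is empty or a simplex. For $u=\sigma$ it is a subcomplex of the link of $\sigma$, possibly with a contractible complex attached along a subcomplex. So it has the homotopy type of a complex of dimension $\leq d-1$. These towers do not contribute.

For $t<A(v_0)$, the complex $D_{\hat0}(t)$ is a subcomplex of $Z$. Its $H^d$ is a quotient of $H^d(Z)=0$. For $t=A(v_j)$, it is the union of $Z$ and a cone with apex $v_j$ which meets $Z$ in $Z_j$. So its reduced cohomology is $H^*(Z,Z_j)$, compatibly with the restrictions.
\end{proof}

\begin{proof}[Proof of Theorem B(c)]
The restrictions for $q=1,2$ are given by Corollary \ref{cor:low}.

Let $q\geq3$ and $d=q-1$. Take a finite homogeneous free presentation $F_1\to F_0\to M\to0$ over $\Z[U]$. After a shift we may assume that $M$ lies in positive degrees, and that all basis elements of $F_0$ and $F_1$ have degrees in $[0,2s)$ for some $s$.

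Build a CW complex $Z$ with one vertex, one $(d-1)$-cell for each basis element of $F_1$, and one $d$-cell for each basis element of $F_0$. As incidence numbers take the entries of the presentation matrix at $U=1$, and attach each $d$-cell only to the cells with nonzero incidence number. Let $Z_j$ consist of the vertex and the cells of degree less than $2j$. It is a subcomplex, because a relation involves only generators whose degree is at least its own.

The cellular cochain complex of $(Z,Z_j)$ is the part of $F_1\to F_0$ of degree $2j$, and the restriction maps correspond to $U$. Hence $\bigoplus_{j\geq0}H^d(Z,Z_j)\cong M$. In particular $H^d(Z)=H^d(Z,Z_0)=0$. Replace the tower $\{Z_j\}_j$ by an equivalent simplicial one of the same dimension, and apply Lemma \ref{lem:top}.

For $q\leq2$ let $M=\bigoplus_i\cT_{2m_i}(l_i)$, where we may assume $m_i\geq1$. If $q=2$, let $Z$ be a star with centre $Z_0$, whose $i$-th end vertex enters $Z_j$ at $j=m_i$ and whose $i$-th edge enters at $j=m_i+l_i$. Then $\bigoplus_jH^1(Z,Z_j)=\bigoplus_j\widetilde H^0(Z_j)\cong M$, and Lemma \ref{lem:top} applies.

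If $q=1$, let $Z$ consist of a point $\sigma_0\in Z_0$ and of points $\sigma_i$ which enter $Z_j$ at $j=m_i+l_i$. In the lattice $\cL$ above put $\alpha(\sigma_i)=l_i$, and take $\alpha(\sigma_0)$ large. Then $\sigma_0$ is the first vertex of the tower $D_{\hat0}$, and its component is always contractible. The vertex $\sigma_i$ is an isolated point of $D_{\hat0}(A(v_0)+j)$ exactly for $m_i\leq j<m_i+l_i$, and there are no other components. All other $D_u(t)$ are empty or simplices. Lemma \ref{lem:windows} and Proposition \ref{prop:lattice} finish the proof.
\end{proof}

\begin{ex}
Neither the torus, nor $\R P^2$, nor $\C P^2$ is homotopy equivalent to a component of a space $S_n$, for any singularity in Examples \ref{ex:curves} and \ref{ex:top}. Their suspensions all occur for curves. So the lattice cohomology of curves can carry nontrivial Steenrod operations, although its cup products vanish. Every finite abelian group occurs as $\HH^3(C,o)$, while $\HH^{\leq2}(C,o)$ never has $\Z$-torsion. Finally, if $U\cdot\HH^0_{red}=0$, then $U\cdot\HH^q=0$ for all $q\geq1$.
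\end{ex}

\end{document}
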